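\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{\rm op}_\eps}
\newcommand{\Id}{{\rm Id}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Degenerate eigenvalue crossings and resolvent estimates:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
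\maketitle

{\small{\bf Abstract}: {\it Duyckaerts, Fermanian Kammerer and Jecko found a geometric condition under which Wigner measures go through a degenerate codimension~1 crossing without transfer between the modes. They deduced that the $O(1/\eps)$ resolvent bound for a matrix Schr\"odinger operator is then equivalent to non-trapping. We give a short, self-contained proof of both theorems. Their inductions, on the order of contact and on the ordinals, are replaced by one integration along the flow, which shows that a mode has no mass on a set where its trajectories spend no time. The argument works under a weaker hypothesis, and the crossing set need not lie in a hypersurface.}}

\section{Introduction and main results}

\subsection{The resolvent bound and the classical flows}

The object of this note is the self-adjoint operator
$$P(\eps)=-\frac{\eps^2}{2}\Delta\,\Id+M(x)$$
on $L^2(\R^d,\C^N)$, with domain $H^2$. The potential $M$ is smooth, hermitian and of long range: for some matrix $M_\infty$ and some $\rho>0$,
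\begin{equation}\label{lr}
\forall\alpha\in\N^d,\qquad \partial_x^\alpha\bigl(M(x)-M_\infty\bigr)=O\bigl(\jx^{-\rho-|\alpha|}\bigr),\qquad \jx=(1+|x|^2)^{1/2}.
\end{equation}
We adopt the setting of T.~Duyckaerts, C.~Fermanian Kammerer and T.~Jecko \cite{DFJ}, in which
\begin{equation}\label{formM}
M(x)=\sum_{j=1}^mE_j(x)\Pi_j(x),\qquad \sum_{j=1}^m\Pi_j=\Id,\qquad \Pi_j\Pi_k=0\ \text{ for }j\neq k,
\end{equation}
with smooth real functions $E_j$ and smooth nonzero orthogonal projectors $\Pi_j$. (That the projectors are nonzero and add up to $\Id$ is used tacitly in \cite{DFJ}.) The $j$th mode has the Hamiltonian $\lambda_j=\frac12|\xi|^2+E_j(x)$, the Hamilton field $H_j$ and the flow $\Phi_j^t$. This flow is complete because $E_j$ is bounded. One calls $\lambda_j$ {\it non-trapping} at energy $E$ if $|x(t)|\to\infty$ as $|t|\to\infty$ on each trajectory of $H_j$ in $\lambda_j^{-1}(E)$. The $j$th mode meets the others on the {\it crossing set}
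\begin{equation}\label{Gamma}
\Gamma_j=\bigcup_{k\neq j}\{\lambda_j=\lambda_k\}\subset T^*\R^d .
\end{equation}

The hypothesis of \cite{DFJ} involves the following sets. Let $H$ be a vector field and $\Sigma$ a smooth hypersurface with local equation $\gamma=0$. Write $\Sigma(\infty;H)$ for the set of points of $\Sigma$ where $H^k\gamma=0$ for all $k$. Say that a point $\zeta$ of a set $F$ is {\it removable} from $F$ if, near $\zeta$, the set $F$ lies in a hypersurface $\Theta$ with $\zeta\notin\Theta(\infty;H)$. Start from $\Sigma(\infty;H)$, delete the removable points, and repeat along the ordinals, taking intersections at limit ordinals. What remains is the set $\FF(H;\Sigma)$ of \cite[Definitions~3.3 and~3.4]{DFJ}. If $K\subset F$, a point of $K$ which is removable from $F$ is also removable from $K$. A set without removable points is therefore untouched at every stage:
\begin{equation}\label{maximal}
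\text{if $K\subset\Sigma(\infty;H)$ and no point is removable from $K$, then $K\subset\FF(H;\Sigma)$.}
\end{equation}
We shall need nothing else about this construction. Here is the result that we reprove.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{DFJ}}]\label{theo:DFJ}
Assume \eqref{lr} and \eqref{formM}, and let $I_0\subset(\|M_\infty\|,+\infty)$ be an open interval. Suppose that each $\Gamma_j$ lies in a hypersurface $\Sigma_j$, and put $\FF_j=\FF(H_j;\Sigma_j)$. For each $j$, suppose either that $\xi\cdot\nabla\Pi_j(x)$ vanishes on $\FF_j\cap\lambda_j^{-1}(I_0)$, or that $\Sigma_j(\infty;H_j)\cap\lambda_j^{-1}(I_0)$ is at most countable. Then the two properties below are equivalent.
\begin{enumerate}[{\rm (i)}]
\item Every $\lambda_j$ is non-trapping at every energy in $I_0$.
\item For every interval $I\Subset I_0$ and every $s>1/2$, there are $C,\eps_0>0$ such that
$$\bigl\|\jx^{-s}(P(\eps)-z)^{-1}\jx^{-s}\bigr\|_{L^2\to L^2}\leq\frac C\eps\qquad\text{for }\ \re z\in I,\ \ \im z\neq0,\ \ 0<\eps\leq\eps_0 .$$
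\end{enumerate}
\end{theorem}

The proof becomes short once the order of contact with the crossing set is replaced by the time spent in it.

\begin{defi}
A set $A$ is {\it negligible} for a vector field $H$ if, for every trajectory $\zeta(t)$ of $H$, the set $\{t;\ \zeta(t)\in A\}$ has Lebesgue measure zero.
\end{defi}

\begin{theorem}\label{theo:res}
Assume \eqref{lr} and \eqref{formM}, and let $I_0\subset(\|M_\infty\|,+\infty)$ be an open interval. If, for each $j$, the set $\Gamma_j\cap\lambda_j^{-1}(I_0)\cap\{\xi\cdot\nabla\Pi_j\neq0\}$ is negligible for $H_j$, then {\rm (i)} and {\rm (ii)} are equivalent.
\end{theorem}

\noindent This contains Theorem~\ref{theo:DFJ}, because $\Sigma_j\setminus\FF_j$ is always negligible (Lemma~\ref{lem:F}).

\subsection{Wigner measures at a crossing}\label{sec:wigner}

As in \cite{DFJ}, the resolvent estimate comes from a propagation theorem for general systems. Let $Q=\sum_{j=1}^m\lambda_j\Pi_j$, where the $\lambda_j(x,\xi)$ are now arbitrary smooth real functions and the $\Pi_j(x,\xi)$ are smooth, mutually orthogonal, orthogonal projectors with sum $\Id$. Assume that, for some $r_1,r_2\in\R$,
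\begin{equation}\label{HQ}
\forall\alpha,\beta\in\N^d,\qquad\partial_x^\alpha\partial_\xi^\beta Q=O\bigl(\jx^{r_1-|\alpha|}\langle\xi\rangle^{r_2-|\beta|}\bigr).
\end{equation}
We keep the notations $H_j$, $\Phi^t_j$ and \eqref{Gamma}. With $\{a,b\}=\nabla_\xi a\cdot\nabla_xb-\nabla_xa\cdot\nabla_\xi b$, set
$$B_j=-\frac12\{\Pi_j,Q+\lambda_j\Id\},\qquad
R_j=\bigl[\{\lambda_j,\Pi_j\},\Pi_j\bigr]+\frac12\sum_k(\lambda_k-\lambda_j)\Pi_j\{\Pi_k,\Pi_k\}\Pi_j .$$
When $Q$ is the symbol of $P(\eps)$, one finds $B_j=\xi\cdot\nabla\Pi_j$.

We write $\op(a)$ for the semi-classical Weyl quantization, and $(\cdot,\cdot)$ for the scalar product of $L^2$, linear in its first argument. The symbolic calculus of \cite{DS} is used freely. In particular,
\begin{equation}\label{calculus}
\op(a)\op(b)=\op(ab)+\frac\eps{2i}\op(\{a,b\})+O(\eps^2)\quad\text{in }\mathcal L(L^2)
\end{equation}
if one symbol is in $\mathcal C_0^\infty$ and the other has bounds of the type \eqref{HQ}. Also, $\op(a)\geq-C\eps$ if the matrix $a$ is nonnegative and bounded with all its derivatives (G\aa rding's inequality).

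Any bounded sequence $(v^\eps)$ of $L^2$, with $\eps\to0$, has a subsequence along which $(\op(a)v^\eps,v^\eps)\to\tr\int a\,\dd\mu$ for all matrices $a\in\mathcal C_0^\infty$. The {\it Wigner measure} $\mu$ is finite and takes nonnegative hermitian values. If the $v^\eps$ are supported in a fixed ball and $\eps\nabla v^\eps$ is bounded in $L^2$, the total mass of $\tr\mu$ is $\lim\|v^\eps\|^2$ (see \cite[Section~1]{GMMP}). For a family $(\psi^\eps)$ bounded in $L^\infty(\R_t,L^2)$, the same construction, by diagonal extraction and G\aa rding's inequality, gives nonnegative Radon measures $\mu$ on $\R\times T^*\R^d$, again called Wigner measures, such that along a subsequence
\begin{equation}\label{defmu}
\forall a\in\mathcal C_0^\infty(\R\times T^*\R^d),\qquad\int_\R\bigl(\op(a(t))\psi^\eps(t),\psi^\eps(t)\bigr)\,\dd t\longrightarrow\tr\int a\,\dd\mu .
\end{equation}

Let $\omega\subset T^*\R^d$ be open. We consider functions $\psi^\eps\in\mathcal C^1(\R,L^2)$, bounded in $L^\infty(\R,L^2)$ uniformly in $\eps$, such that
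\begin{equation}\label{eqpsi}
\forall a\in\mathcal C_0^\infty(\omega),\qquad\sup_{t\in\R}\bigl\|\op(a)\bigl(i\eps\partial_t-\op(Q)\bigr)\psi^\eps(t)\bigr\|=o(\eps).
\end{equation}

\begin{theorem}\label{theo:prop}
Fix $j$ and assume that $\omega\cap\Gamma_j\cap\{B_j\neq0\}$ is negligible for $H_j$. Then every Wigner measure $\mu$ of $(\psi^\eps)$ satisfies
\begin{equation}\label{transport}
(\partial_t+H_j)(\Pi_j\mu\Pi_j)=[R_j,\Pi_j\mu\Pi_j]\quad\text{on }\R\times\omega .
\end{equation}
If moreover $\omega$ is a union of complete trajectories of $H_j$, then for all $t\in\R$ and all scalar $a\in\mathcal C_0^\infty(\omega)$,
\begin{equation}\label{egorov}
\bigl(\op(a\Pi_j)\psi^\eps(t),\psi^\eps(t)\bigr)-\bigl(\op((a\circ\Phi_j^t)\Pi_j)\psi^\eps(0),\psi^\eps(0)\bigr)\longrightarrow0\quad\text{as }\eps\to0 .
\end{equation}
\end{theorem}

\noindent Families which do not depend on $t$ give the propagation theorem of \cite{DFJ}.

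\begin{cor}[{\cite[Theorem 1.6]{DFJ}}]\label{cor:DFJ}
Let $\Omega\subset\R^d$ and $\omega\subset T^*\Omega$ be open. Suppose that $\Gamma_j\cap T^*\Omega$ lies in a hypersurface $\Sigma_j$ and that $B_j=0$ on $\FF(H_j;\Sigma_j)\cap\omega$. Let $\mu$ be a Wigner measure of a bounded family $(v^\eps)$ of $L^2$ with $\op(Q)v^\eps=o(\eps)$ in $L^2(\Omega)$. Then $H_j(\Pi_j\mu\Pi_j)=[R_j,\Pi_j\mu\Pi_j]$ on $\omega$, and $\tr(\Pi_j\mu\Pi_j)$ is invariant there under the flow of $H_j$.
\end{cor}

\subsection{Comments on the proofs and on earlier work}

The measure of one mode obeys a transport equation whose source term is carried by the crossing set, and the problem is to show that this source is zero. In \cite{DFJ} its support is reduced step by step. One removes the transversal points, then the points of finite contact by induction on the order, then further points by transfinite induction. A second transfinite induction, combined with Baire's theorem, handles the countability hypothesis.

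We do not follow the support of the source at all, and use only that the source is a measure. One integration in time then shows that the mode has no mass on any negligible set (Lemma~\ref{lem:null}). This treats at once all orders of contact, and the zeros of $H_j$ as well. The lemma itself is elementary: it is a version with parameters of the fact that a distribution on the line whose derivative is a measure is a function. Its special case of a transversal hypersurface is the classical first step of \cite[Lemma~3.7]{DFJ}. What we add is that it settles the whole question, since Taylor's formula relates negligible sets to $\FF_j$.

Conditions on the set of crossing times are familiar in the adiabatic theorem for a time-dependent Hamiltonian. T.~Kato \cite{Ka} allowed finitely many crossings, while F.~Bornemann \cite{Bo}, by weak limits, and S.~Teufel \cite{Te} allowed a null set of them. Theorem~\ref{theo:prop} is a phase space counterpart of these results. Some hypothesis is needed: in the example of \cite[Section~4]{DFJ}, a trajectory stays in the crossing set during an interval of time and the modes do exchange mass.

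We know of no other proof of Theorem~\ref{theo:DFJ} or of Corollary~\ref{cor:DFJ} than that of \cite{DFJ}. Before it, T.~Jecko \cite{J05} had obtained the equivalence of (i) and (ii) under structural conditions on $M$. Later works on crossings address other questions: wave packets at transversal crossings \cite{FLR}, resonances at degenerate crossings in one dimension \cite{AFH}, or wave front sets of microhyperbolic systems \cite{Kaw}.

The remaining steps follow known ideas, and we prove them in full. Proposition~\ref{prop:identities} is the computation of \cite[Section~6]{GMMP} and \cite[Section~3.1]{DFJ}, and the control of the off-diagonal blocks of $\mu$ by positivity is also used in \cite{DFJ}. The necessity of (i) is obtained with coherent states, after X.~P.~Wang \cite{W} and \cite{FR}. Its sufficiency is obtained by the contradiction argument of G.~Lebeau \cite{Le} and N.~Burq \cite{Bu}, in the form given by T.~Jecko \cite{J04,J05}. That argument needs a control at spatial infinity, which \cite{DFJ} imports from \cite{J05}, where it follows from a rescaled Mourre estimate. We get it in Lemma~\ref{lem:infinity} from two integrations by parts, with a radial multiplier of Morawetz type (compare \cite{PV}). Besides the facts recalled in Section~\ref{sec:wigner}, the only result we quote is Kato's theorem on smooth operators.

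Section~\ref{sec:res} derives Theorem~\ref{theo:res} from Theorem~\ref{theo:prop}, which is proved in Section~\ref{sec:prop}. Section~\ref{sec:deg} deduces Theorem~\ref{theo:DFJ} and Corollary~\ref{cor:DFJ}.

\section{From propagation to the resolvent estimate}\label{sec:res}

We take Theorem~\ref{theo:prop} for granted and prove Theorem~\ref{theo:res}. Write $P=P(\eps)$. For each $j$, the open set $\omega_j=\lambda_j^{-1}(I_0)$ is a union of complete trajectories of $H_j$, so that \eqref{egorov} is available for $a\in\mathcal C_0^\infty(\omega_j)$.

\subsection{Non-trapping is necessary}

Assume (ii). Let $(x(t),\xi(t))=\Phi_j^t(x_0,\xi_0)$ be a trajectory of energy $E\in I_0$, and let $I\Subset I_0$ be an open interval containing $E$. Choose a unit vector $e_0$ in the range of $\Pi_j(x_0)$ and put
$$\varphi^\eps(x)=(\pi\eps)^{-d/4}\,\e^{i\xi_0\cdot x/\eps-|x-x_0|^2/(2\eps)}\,e_0,\qquad\psi^\eps(t)=\e^{-itP/\eps}\,{\bf 1}_I(P)\varphi^\eps .$$
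The Gaussian $\varphi^\eps$ has norm $1$, its Wigner measure is $e_0e_0^*\,\delta_{(x_0,\xi_0)}$, and $\|(P-E)\varphi^\eps\|=O(\sqrt\eps)$. By the spectral theorem, $\|\psi^\eps(0)-\varphi^\eps\|\to0$.

Kato's theorem \cite[Theorems XIII.25 and XIII.30]{RS} states the following, for $P$ self-adjoint and $W$ bounded and self-adjoint. If $\|W(P-z)^{-1}W\|\leq K$ whenever $\re z\in I$ and $\im z\neq0$, then $\int_\R\|W\e^{-itP}{\bf 1}_I(P)\varphi\|^2\dd t\leq c_0K\|\varphi\|^2$ for all $\varphi$, with an absolute constant $c_0$. We take $W=\jx^{-1}$ and $K=C/\eps$. After rescaling the time,
\begin{equation}\label{kato}
\int_\R\|\jx^{-1}\psi^\eps(t)\|^2\,\dd t\leq c_0C .
\end{equation}

Fix $t$, and choose $a\in\mathcal C_0^\infty(\omega_j)$ with $0\leq a\leq\jx^{-2}$ and $a(x(t),\xi(t))=\langle x(t)\rangle^{-2}$. G\aa rding's inequality and \eqref{egorov} give
$$\liminf_{\eps\to0}\|\jx^{-1}\psi^\eps(t)\|^2\geq\lim_{\eps\to0}\bigl(\op(a\Pi_j)\psi^\eps(t),\psi^\eps(t)\bigr)=a\circ\Phi_j^t(x_0,\xi_0)=\langle x(t)\rangle^{-2}.$$
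By \eqref{kato} and Fatou's lemma, $t\mapsto\langle x(t)\rangle^{-2}$ is integrable on $\R$. It is also Lipschitz, since $\dot x=\xi$ is bounded. Hence it tends to $0$ as $|t|\to\infty$, which is (i).

\subsection{Non-trapping is sufficient}

Assume that (i) holds and that (ii) fails for some $I$ and $s$. Then (ii) fails for smaller $s$ too, so we may take $2s=1+\delta$ with $0<\delta<\min(1,\rho)$. Along a sequence $\eps\to0$, we find $u\in H^2$, $f\in L^2$, $E\in I$ and $\eta\in\R$, all depending on $\eps$, such that
\begin{equation}\label{quasi}
(P-E-i\eta)u=f,\qquad\|\jx^{-s}u\|=1,\qquad\|\jx^sf\|=o(\eps),\qquad E\to E_*\in I_0 .
\end{equation}
Note that $\|u\|\geq1$ and $|\eta|\,\|u\|^2=|\im(f,u)|=o(\eps)$. In particular $\eta=o(\eps)$.

\begin{lem}\label{lem:infinity}
There is $r_0>0$ such that $\displaystyle\int_{|x|\geq r_0+1}\jx^{-2s}\bigl(|u|^2+|\eps\nabla u|^2\bigr)\,\dd x\to0$.
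\end{lem}

\begin{proof}
If $g$ is real, smooth and bounded with its derivatives, multiplying the equation by $g\bar u$ gives
\begin{equation}\label{energy}
\int g|\eps\nabla u|^2=2\int g\,(E-M)u\cdot\bar u+\frac{\eps^2}2\int(\Delta g)|u|^2+2\re(f,gu).
\end{equation}
The choices $g=\jx^{-2s}$ and $g=1$ yield $\|\jx^{-s}\eps\nabla u\|=O(1)$ and $\|\eps\nabla u\|=O(\|u\|)$.

Let $r=|x|$. By \eqref{lr}, there are $c>0$ and $r_0\geq1$, independent of $\eps$, such that $E-M\geq c$ and $\|\partial_rM\|\leq c\delta r^{-1-\delta}$ for $r\geq r_0$. Put $w(r)=\exp(-(r-r_0)^{-\delta})$ for $r>r_0$, $w(r)=0$ otherwise, and
$$X=w(r)\frac xr,\qquad L=X\cdot\nabla+\frac12\dive X,\qquad g=\delta r^{-1-\delta}w(r).$$
The operator $L$ is skew-symmetric with smooth bounded coefficients. The bounds above give $(f,Lu)=o(1)$ and $\eta(u,Lu)=O(|\eta|\,\|u\|^2/\eps)=o(1)$. As $\re(u,Lu)=0$, we get $\re(Pu,Lu)=o(1)$. On the other hand, integration by parts gives, for $u\in\mathcal C_0^\infty$ and by density for $u\in H^2$,
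\begin{equation}\label{virial}
2\re(Pu,Lu)=\eps^2\sum_{k,l}\int\partial_kX_l\;\partial_ku\cdot\partial_l\bar u-\int w\,(\partial_rM)u\cdot\bar u-\frac{\eps^2}4\int(\Delta\dive X)|u|^2 .
\end{equation}
The matrix $(\partial_kX_l)$ is symmetric. For $r>r_0$, it acts by $w'=\delta(r-r_0)^{-1-\delta}w$ in the radial direction and by $w/r$ in the others, and both numbers are at least $g$. Moreover $w\|\partial_rM\|\leq cg$. Finally, $\Delta g$ and $\Delta\dive X$ are $O(\jx^{-3})$, so the terms containing them are $O(\eps^2)$. Thus \eqref{energy} and then \eqref{virial} give
$$2c\int g|u|^2\leq\int g|\eps\nabla u|^2+o(1)\leq c\int g|u|^2+o(1).$$
Both integrals therefore tend to $0$. Since $g\geq\delta\e^{-1}\jx^{-2s}$ for $r\geq r_0+1$, the lemma follows.
\end{proof}

Take $\theta\in\mathcal C_0^\infty(\R^d)$ equal to $1$ for $|x|\leq r_0+1$, and let $v=\theta u$. Then $v$ and $\eps\nabla v$ are bounded in $L^2$. By \eqref{quasi} and Lemma~\ref{lem:infinity}, $\liminf\|v\|\geq1$ and
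\begin{equation}\label{eqv}
(P-E)v=\theta f+i\eta v-\eps\nabla\theta\cdot\eps\nabla u-\frac{\eps^2}2(\Delta\theta)u=o(\eps)\quad\text{in }L^2 .
\end{equation}
Let $\mu$ be a Wigner measure of $v$ and $\sigma_j=\tr(\Pi_j\mu)$. These measures are finite and nonnegative, and their sum has mass at least $1$. Applying $\op(a\Pi_j)$ to \eqref{eqv} and pairing with $v$, we get $(\lambda_j-E_*)\sigma_j=0$, so $\sigma_j$ is carried by $\omega_j$. By \eqref{eqv} again, $\e^{-itE/\eps}v$ satisfies \eqref{eqpsi}, and \eqref{egorov} gives
$$\int a\,\dd\sigma_j=\int a\circ\Phi_j^t\,\dd\sigma_j\qquad\text{for }a\in\mathcal C_0^\infty(\omega_j),\ t\in\R .$$
By (i) and dominated convergence, the right-hand side tends to $0$ as $t\to\infty$. Hence $\sigma_j=0$ for every $j$. This contradiction completes the proof of Theorem~\ref{theo:res}.

\section{Propagation through the crossing}\label{sec:prop}

We turn to Theorem~\ref{theo:prop}. Let $\mu$ be as in \eqref{defmu}, and write $\mu_{kj}=\Pi_k\mu\Pi_j$. The starting point requires no assumption on the crossing.

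\begin{prop}\label{prop:identities}
For all $j$ and $k$, we have on $\R\times\omega$
\begin{align}
(\lambda_j-\lambda_k)\,\mu_{kj}&=0,\label{offdiag}\\
(\partial_t+H_j)\,\mu_{jj}&=B_j\mu\Pi_j+\Pi_j\mu B_j^* .\label{source}
\end{align}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:identities}}

Let $\omega'\Subset\omega$ be open, and let $\chi\in\mathcal C_0^\infty(\omega)$ equal $1$ on $\omega'$. Let $\Lambda_k$ be the quantization of a real function of $\mathcal C_0^\infty$ which coincides with $\lambda_k$ near the support of $\chi$. Dropping the index $\eps$, we set
$$\psi_k=\op(\chi\Pi_k)\psi,\qquad b_k=-\frac12\{\chi\Pi_k,Q+\lambda_k\Id\},$$
so that $b_k=B_k$ on $\omega'$. Since $\Pi_kQ=\lambda_k\Pi_k$, formula \eqref{calculus} shows that
$$\Lambda_k\op(\chi\Pi_k)-\op(\chi\Pi_k)\op(Q)=\frac\eps i\op(b_k)+O(\eps^2).$$
With \eqref{eqpsi}, this gives $\partial_t\psi_k=-\frac i\eps\Lambda_k\psi_k+\op(b_k)\psi+o(1)$. Let $A=\op(a(t))$, where $a$ is a smooth matrix and $a(t)$ is supported in $\omega'$. Then, locally uniformly in $t$,
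\begin{equation}\label{derivative}
\begin{split}
\frac\dd{\dd t}(A\psi_k,\psi_j)={}&\Bigl(\bigl(\partial_tA+\tfrac i\eps(\Lambda_jA-A\Lambda_k)\bigr)\psi_k,\psi_j\Bigr)\\
&+\bigl(A\,\op(b_k)\psi,\psi_j\bigr)+\bigl(A\psi_k,\op(b_j)\psi\bigr)+o(1).
\end{split}
\end{equation}
Take $a\in\mathcal C_0^\infty(\R\times\omega')$ and integrate in $t$, so that the left-hand side disappears. Limits are computed by the rule
$$\int\bigl(\op(a)\op(b)\psi,\op(c)\psi\bigr)\dd t\longrightarrow\tr\int a\;\dd(b\mu c^*),$$
which follows from \eqref{calculus} and \eqref{defmu}. Multiplying by $\eps$ before passing to the limit, we obtain \eqref{offdiag}. For $k=j$, we have $\frac i\eps[\Lambda_j,A]=\op(H_ja)+O(\eps)$, and passing directly to the limit gives \eqref{source}.\qed

\subsection{A transport equation whose source is a measure}

\begin{lem}\label{lem:null}
Let $\sigma$ be a nonnegative Radon measure on $\R\times\omega$ such that $\nu=(\partial_t+H_j)\sigma$ is a Radon measure. If the Borel set $Z\subset\omega$ is negligible for $H_j$, then $\sigma(\R\times Z)=0$.
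\end{lem}

\begin{proof}
The hypothesis reads $\int(\partial_t+H_j)a\,\dd\sigma=-\int a\,\dd\nu$ for all test functions $a$. It persists, with another $\nu$, when $\sigma$ is multiplied by a nonnegative cut-off. We may thus assume that $\sigma$ and $\nu$ have compact support in a flow box $\{(t,\Phi_j^{t-t_0}(y));\ t\in J,\ y\in V\}$, where $J$ is a bounded open interval and $V$ is open. In the coordinates $(t,y)$ the vector field is $\partial_t$. For $\beta\in\mathcal C_0^\infty(J\times V)$, take $a(t,y)=\int_t^{\sup J}\beta(\tau,y)\,\dd\tau$, which is allowed because the measures have compact support. We get
$$\int\beta\,\dd\sigma=\int\Bigl(\int_t^{\sup J}\beta(\tau,y)\,\dd\tau\Bigr)\dd\nu(t,y).$$
Each side is the integral of $\beta$ against a finite measure on $J\times V$, so the identity extends to bounded Borel functions $\beta$. When $\beta$ is the indicator function of $\{(t,y);\ \Phi_j^{t-t_0}(y)\in Z\}$, the inner integral is zero for every $(t,y)$.
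\end{proof}

\subsection{Proof of Theorem~\ref{theo:prop}}\label{sec:end}

Let $Z=\omega\cap\Gamma_j\cap\{B_j\neq0\}$. By the trace of \eqref{source}, Lemma~\ref{lem:null} applies to $\tr\mu_{jj}$, which therefore vanishes on $\R\times Z$. Write $\mu=D\tr\mu$, where the density $D$ is a nonnegative matrix. At a point where $\tr(\Pi_jD\Pi_j)=0$ we have $D^{1/2}\Pi_j=0$, hence $D\Pi_j=0$. Thus $\mu\Pi_j=0$ on $\R\times Z$. It follows that
\begin{equation}\label{decoupling}
B_j\,\mu_{kj}=0\quad\text{on }\R\times\omega,\qquad k\neq j .
\end{equation}
Indeed, $\mu_{kj}$ vanishes above $Z$ by the preceding argument and outside $\Gamma_j$ by \eqref{offdiag}, while $B_j$ vanishes on the rest of $\omega$.

Only algebra is left in the proof of \eqref{transport}. From $Q+\lambda_j\Id=2\lambda_j\Id+\sum_{k\neq j}(\lambda_k-\lambda_j)\Pi_k$ and $\Pi_k\Pi_j=0$, we get
$$B_j\Pi_j=\{\lambda_j,\Pi_j\}\Pi_j-\frac12\sum_{k\neq j}(\lambda_k-\lambda_j)\{\Pi_j,\Pi_k\}\Pi_j .$$
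Let $\partial,\partial'$ be two partial derivatives and $k\neq j$. Differentiating $\Pi_j\Pi_k=\Pi_k\Pi_j=0$, we find
$$(\partial\Pi_j)(\partial'\Pi_k)\Pi_j=-(\partial\Pi_j)\Pi_k\,\Pi_k(\partial'\Pi_j)=-\Pi_j(\partial\Pi_k)(\partial'\Pi_k)\Pi_j ,$$
so that $\{\Pi_j,\Pi_k\}\Pi_j=-\Pi_j\{\Pi_k,\Pi_k\}\Pi_j$. Differentiating $\Pi_j^2=\Pi_j$ gives $\Pi_j\{\lambda_j,\Pi_j\}\Pi_j=0$. These relations show that $B_j\Pi_j=R_j\Pi_j$. By \eqref{decoupling}, $B_j\mu\Pi_j=B_j\mu_{jj}=R_j\mu_{jj}$. Since $R_j^*=-R_j$, the adjoint relation is $\Pi_j\mu B_j^*=-\mu_{jj}R_j$, and \eqref{source} becomes \eqref{transport}.

To prove \eqref{egorov}, let $\tau$ vary between $0$ and $t$ and put $a_\tau=a\circ\Phi_j^{t-\tau}$, so that $(\partial_\tau+H_j)a_\tau=0$. Choose $\omega'$ containing the supports of all these functions, and consider
$$G^\eps(\tau)=\bigl(\op(a_\tau)\psi_j(\tau),\psi_j(\tau)\bigr)=\bigl(\op(a_\tau\Pi_j)\psi(\tau),\psi(\tau)\bigr)+O(\eps).$$
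The $G^\eps$ are uniformly bounded, and uniformly Lipschitz by \eqref{derivative} with $k=j$. Any sequence $\eps\to0$ thus has a subsequence along which $G^\eps$ converges uniformly to some $G$ and \eqref{defmu} holds. For a test function $\kappa$ on the open interval between $0$ and $t$, the trace of \eqref{transport} gives
$$\int\kappa'G\,\dd\tau=\int(\partial_\tau+H_j)(\kappa a_\tau)\;\dd\tr\mu_{jj}=0 .$$
Hence $G$ is constant. Therefore $G^\eps(t)-G^\eps(0)\to0$, which is \eqref{egorov}.\qed

\section{Degenerate contacts and negligible sets}\label{sec:deg}

It remains to check that the hypotheses of \cite{DFJ} imply ours.

\begin{lem}\label{lem:F}
For any smooth vector field $H$ and any hypersurface $\Sigma$, the set $\Sigma\setminus\FF(H;\Sigma)$ is negligible for $H$.
\end{lem}

\begin{proof}
Let $\zeta(t)$ be a trajectory and $S=\{t;\ \zeta(t)\in\Sigma\}$. Remove from $S$ all the open intervals with rational endpoints which meet $S$ in a null set, and call $S'$ what is left. Then $S\setminus S'$ is a null set, and each neighborhood of a point of $S'$ meets $S'$ in a set of positive measure. In particular $S'$ has no isolated point.

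Put $K=\zeta(S')$ and let $t_0\in S'$. If a smooth function $\gamma$ vanishes on $K$ near $\zeta(t_0)$, then $t_0$ is a non-isolated zero of $\gamma\circ\zeta$. By Taylor's formula, all the derivatives $(\gamma\circ\zeta)^{(k)}(t_0)=H^k\gamma(\zeta(t_0))$ vanish. So $\zeta(t_0)\in\Theta(\infty;H)$ for every hypersurface $\Theta$ which contains $K$ near $\zeta(t_0)$. This shows both that $K\subset\Sigma(\infty;H)$ and that no point is removable from $K$. By \eqref{maximal}, $K\subset\FF(H;\Sigma)$. The trajectory can thus lie in $\Sigma\setminus\FF(H;\Sigma)$ only for $t\in S\setminus S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:DFJ}]
Under either hypothesis, $\Gamma_j\cap\lambda_j^{-1}(I_0)\cap\{\xi\cdot\nabla\Pi_j\neq0\}$ is contained in the union of $\Sigma_j\setminus\FF_j$ and of at most countably many points where $\xi\neq0$. At such a point $H_j\neq0$, so a trajectory goes through it at isolated times only. By Lemma~\ref{lem:F} the union is negligible, and Theorem~\ref{theo:res} applies.
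\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DFJ}]
The set $\omega\cap\Gamma_j\cap\{B_j\neq0\}$ lies in $\Sigma_j\setminus\FF(H_j;\Sigma_j)$, so it is negligible. Given $a\in\mathcal C_0^\infty(\omega)$, take $\theta\in\mathcal C_0^\infty(\Omega)$ equal to $1$ near the projection of the support of $a$. The symbolic calculus gives $\op(a)(1-\theta)\op(Q)=O(\eps^\infty)$ in $\mathcal L(L^2)$, and $\theta\,\op(Q)v^\eps=o(\eps)$ by assumption. Hence $\psi^\eps(t)=v^\eps$ satisfies \eqref{eqpsi}. It has $\dd t\otimes\mu$ as a Wigner measure, and \eqref{transport} is the required equation. Taking its trace gives the invariance.
\end{proof}

\begin{rem}
For $P(\eps)$, one gains more by using Lemma~\ref{lem:null} for two modes at once. As in Section~\ref{sec:end}, $\mu_{kj}$ vanishes above every Borel set which is negligible for $H_j$. Since $\mu_{kj}=\mu_{jk}^*$, the same holds with $H_k$. Let $\gamma=E_j-E_k$ and $h=H_j\gamma=\xi\cdot\nabla\gamma$. Then $H_kh-H_jh=|\nabla\gamma|^2$, so $\{\gamma=0,\ \nabla\gamma\neq0\}$ is covered by
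$$\{\gamma=0,\ H_j\gamma\neq0\},\qquad\{h=0,\ H_jh\neq0\},\qquad\{h=0,\ H_kh\neq0\}.$$
The trajectories of $H_j$ meet the first two sets at isolated times, and so do those of $H_k$ for the third. Hence $\mu_{kj}$ is carried by $\{\gamma=0,\ \nabla\gamma=0\}$. As $\Gamma_j$ was used only to obtain \eqref{decoupling}, Theorem~\ref{theo:res} remains true with $\Gamma_j$ replaced by $\bigcup_{k\neq j}\{E_j=E_k,\ \nabla E_j=\nabla E_k\}$. In particular, if the gaps vanish at first order only, (i) and (ii) are equivalent without any further condition on the trajectories or on the projectors.
\end{rem}

\end{document}
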